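\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Existence range for the full cross-diffusion limit]
{Existence range of nonconstant steady-states\\ for the Shigesada-Kawasaki-Teramoto model\\ with two large cross-diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When both cross-diffusion rates in the Shigesada-Kawasaki-Teramoto model are large, the steady-states are governed by a semilinear Neumann problem with an integral constraint. Assuming that the positive constant state has bifurcation points, Kuto found nonconstant solutions for diffusion rates in alternate intervals between these points, and global branches in one dimension. On intervals and on domains of revolution of any dimension, we remove the parity restriction and replace his assumption by a weaker condition of Maxwell type. It covers the whole strong competition regime and some regimes with no positive constant state. Except for at most two values of the ratio of the linear diffusion rates, it is necessary and sufficient for the existence, at small diffusion, of solutions in a class which in one dimension consists of the monotone ones. The existence results carry over to the original model. We also show by an example that the parity restriction cannot be removed on general domains.
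\end{abstract}

\subjclass[2020]{35B09, 35B25, 35B32, 35A16, 35J25, 92D25}
\keywords{cross-diffusion, limiting system, integral constraint, Leray-Schauder degree, Maxwell condition, thin domain}
\maketitle

\section{Introduction}
We study positive solutions of the stationary competition system
\begin{equation}\label{SKT}
\begin{cases}
\Delta[(d_1+\alpha v)u]+f(u,v)=0&\text{in }\Omega,\\
\Delta[(d_2+\beta u)v]+g(u,v)=0&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where
\[
f(u,v)=u(a_1-b_1u-c_1v),\qquad g(u,v)=v(a_2-b_2u-c_2v).
\]
Here $\Omega\subset\R^N$ is a smooth bounded domain and all coefficients are positive constants. The unknowns are the densities of two species, and the cross-diffusion rates $\alpha,\beta$ measure how strongly each avoids the other. Shigesada, Kawasaki and Teramoto \cite{SKT} introduced the model to explain spatial segregation. We put
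\[
A=a_1/a_2,\qquad B=b_1/b_2,\qquad C=c_1/c_2,
\]
and assume throughout that $A\ne B$ and $A\neq C$. A positive constant solution $(u^*,v^*)$ exists exactly under weak competition $C<A<B$ or strong competition $B<A<C$.

Most work on nonconstant solutions concerns a single large cross-diffusion rate; see \cite{MNTT,LN1,LN2,LNY} and the recent account in \cite{KW}. Lou and Ni \cite{LN1} asked what happens when both rates are large. Breden, Kuehn and Soresina \cite{BKS} treated this case by linearization and numerical continuation, and their computations also show patterns for parameters with no positive constant state.

The limit $\alpha,\beta\to\infty$, $\alpha/\beta\to\gamma>0$ was derived formally by Kan-on \cite{Ka} and justified by Kuto \cite{Ku2,Ku3}. Write $d=d_2$ and $\delta=d_1/d_2$. In this limit $uv$ tends to a constant $\tau>0$, and $w=\delta u-\gamma v$ satisfies
\begin{subequations}\label{L}
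\begin{gather}
d\Delta w+h(w,\tau)=0\ \text{ in }\Omega,\qquad \partial_\nu w=0\ \text{ on }\partial\Omega,\label{La}\\
\int_\Omega F(w,\tau)=0.\label{Lb}
\end{gather}
\end{subequations}
Here $h=f-\gamma g$ and $F=f$ are evaluated at
\[
u=\frac{\sqrt{w^2+4\gamma\delta\tau}+w}{2\delta},\qquad
v=\frac{\sqrt{w^2+4\gamma\delta\tau}-w}{2\gamma}.
\]
The only possible constant solution of \eqref{L} is $E=(w^*,\tau^*)=(\delta u^*-\gamma v^*,u^*v^*)$. When it exists, we set
\[
\kappa=h_w(E)=\frac{(\gamma b_2+c_1)u^*v^*-b_1(u^*)^2-\gamma c_2(v^*)^2}{\delta u^*+\gamma v^*},
\qquad d^{(j)}=\frac{\kappa}{\lambda_j},
\]
where $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ are the Neumann eigenvalues of $-\Delta$. The number $\kappa$ has the sign of the quantity $D(a_i,b_i,c_i,\gamma)$ in \cite{Ku3}. The best existence result for \eqref{L} known to us is the following.

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{Ku3}}]\label{old}
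Assume weak or strong competition, and $\kappa>0$.
\begin{enumerate}[{\rm(i)}]
\item If $u^*/v^*\neq\gamma/\delta$, then \eqref{L} has a nonconstant solution whenever $d\in(d^{(j+1)},d^{(j)})$ with $j$ odd.
\item If $\Omega=(0,1)$, then from each $(d^{(j)},E)$ there bifurcates a connected set of nonconstant solutions along which $d$ approaches $0$.
\end{enumerate}
\end{thm}
For strong competition, the arXiv version of \cite{Ku3} states (i) with $j$ even. Its index computation leads to $j$ odd, and Theorem \ref{counter} below shows that the even version is false.

Our purpose is to decide how far the assumptions ``$j$ is odd'' and ``$\kappa>0$'' are needed. On a ball or a spherical shell we obtain solutions for every $d<d^{(1)}$, and on any domain of revolution for every $d$ below an explicit bifurcation value. On these domains and on intervals we replace $\kappa>0$, for small $d$, by a weaker condition (M), and we prove a converse. These results on (M) are new also for $N=1$. We then return to \eqref{SKT}. Finally we construct a domain on which \eqref{L} has no nonconstant solution for some $d\in(d^{(3)},d^{(2)})$.

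For existence, we add a small forcing term to \eqref{La}. The angular derivative of $w$ then splits the solution set in two, and we compute the degree of one part. Angular derivatives have been used to follow branches in a disk by Miyamoto \cite{Mi}. The role of the Maxwell condition is familiar from shadow systems \cite{Ni} and from the van der Waals theory \cite{CGS}. For the counterexample we use the fact that \eqref{L} is not variational, so that a perturbation of the domain can remove an entire circle of solutions.

Section 2 describes the zeros of $h$, and Section 3 states the results. Section 4 gives a priori estimates. Existence is proved in Section 5, the converse in Section 6, and the counterexample in Section 7. Below, $\|\cdot\|_p$ is the $L^p$ norm, $\overline w$ is the mean of $w$, $w_\pm=\max\{\pm w,0\}$, and $C_0$ denotes various positive constants.

\section{Zeros of the nonlinear term}
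Replacing $(u,v)$ by $(\delta u,\gamma v)$ leaves $w,h,F$ unchanged, multiplies $\tau$ by $\gamma\delta$, and divides $A,B,C$ by $\delta$. We therefore take $\gamma=\delta=1$ in all proofs, except where the dependence on $\delta$ is discussed. We may also exchange the two species, because $f$ and $\gamma g$ agree at zeros of $h$ and have the same integral on solutions of \eqref{La}.

For $\tau>0$ the quartic
\[
u^2h=-b_1u^4+a_1u^3+(b_2-c_1)\tau u^2-a_2\tau u+c_2\tau^2
\]
has a negative root. Hence $h(\cdot,\tau)$ has at most three zeros, counted with multiplicity. Also $h\to\mp\infty$ as $w\to\pm\infty$, uniformly for bounded $\tau$. Let $\T$ be the open set of those $\tau>0$ for which there are three distinct zeros $\xi_1(\tau)<\xi_2(\tau)<\xi_3(\tau)$. Put
\begin{gather*}
H(w,\tau)=\int_0^wh(s,\tau)\,ds,\qquad F_i(\tau)=F(\xi_i(\tau),\tau),\\
I(\tau)=H(\xi_3(\tau),\tau)-H(\xi_1(\tau),\tau).
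\end{gather*}
We call a zero of $h(\cdot,\tau)$ \emph{dominant} if it is a global maximum point of $H(\cdot,\tau)$. Thus $\xi_2$ is never dominant, $\xi_1$ is dominant when $I\le0$, and $\xi_3$ is dominant when $I\ge0$.

On the set $\{h=0,\ \tau>0\}$ the function $F$ vanishes only at $E$. If $E$ exists, then $B\ne C$, so $(h,F)$ is a local diffeomorphism at $E$. Near $E$ this set is therefore a curve along which $F$ changes sign. The next lemma is essentially \cite[Lemmas 6.1 and 6.6]{Ku3}.

\begin{lem}\label{small}
All small $\tau>0$ belong to $\T$. For such $\tau$, $F_1$ has the sign of $A-C$, $F_2>0$, and $F_3$ has the sign of $B-A$. As $\tau\to0$,
\[
(\xi_1,\xi_2,\xi_3)\to\Bigl(-\frac{\gamma a_2}{c_2},0,\frac{\delta a_1}{b_1}\Bigr),\qquad
I(\tau)\to I(0):=\frac{\delta a_1^3}{6b_1^2}-\frac{\gamma^2a_2^3}{6c_2^2}.
\]
\end{lem}
\begin{proof}
The function $h(\cdot,\tau)$ converges locally uniformly to
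\[
h(w,0)=w_+(a_1-b_1w_+)-w_-(a_2-c_2w_-),
\]
which changes sign at the three stated points. This gives the limits. The signs follow from $F=u(a_1-b_1u-c_1v)$ at $\xi_1,\xi_2$, and from $F=v(a_2-b_2u-c_2v)$ at $\xi_3$.
\end{proof}

\begin{lem}\label{geom}
The following hold.
\begin{enumerate}[{\rm(i)}]
\item $\T=(0,\widetilde\tau)\cup J$ with $\widetilde\tau<\infty$, where $J$ is empty or is a bounded interval $(\tau_a,\tau_b)$ with $\tau_a\ge\widetilde\tau$. For $\tau\notin\overline\T$ there is only one zero.
\item If $J\neq\emptyset$, then $I$ has exactly one zero $\tau_M$ in $J$ and changes sign there. Moreover, $F_1(\tau_M)F_3(\tau_M)<0$ if and only if $E$ exists, $\tau^*\in\overline J$, and $w^*$ is not dominant.
\item If $\tau^*\in\overline\T$, then $w^*$ is not a triple zero. If $\tau^*=\widetilde\tau$ and $w^*$ is not dominant, then $B<A<C$.
\end{enumerate}
\end{lem}
\begin{proof}
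Write $u=re^s$ and $v=re^{-s}$. Then $\tau=r^2$, $w=2r\sinh s$ and $h=r(L-rQ)$, where
\[
L(s)=a_1e^s-a_2e^{-s},\qquad Q(s)=b_1e^{2s}+c_1-b_2-c_2e^{-2s}.
\]
Both functions are increasing. Let $s_L,s_Q$ be their zeros. After an exchange of species, $s_L\le s_Q$.

Suppose that $s_L<s_Q$. Then $\{h=0\}$ is the graph $r=L/Q$ over $(-\infty,s_L)\cup(s_Q,\infty)$. On the second interval $L/Q$ runs from $+\infty$ to $0$. On the first it tends to $0$ at both ends, and it takes each value at most twice, with multiplicity. So it has just one critical point there, a maximum, whose value we call $\sqrt{\widetilde\tau}$. Since $e^{3s}(L'Q-LQ')$ is a cubic in $e^{2s}$, the second interval contains at most two critical points. Thus $L/Q$ is either strictly decreasing there, or has a local minimum $\sqrt{\tau_a}$ followed by a local maximum $\sqrt{\tau_b}$. Counting zeros gives $\tau_a>\widetilde\tau$. This proves (i), and shows that each positive $\tau\in\overline\T$ has at least two distinct zeros. If $\tau^*=\widetilde\tau$ and $w^*$ is not dominant, then $E$ is the top of the first arc. Hence $F_1F_2<0$ for small $\tau$, so $A<C$ by Lemma \ref{small}. This proves (iii).

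Suppose that $s_L=s_Q$, and put $q=(b_1/a_1)e^s+(c_2/a_2)e^{-s}$. The function $Q-Lq$ is constant, hence zero. So $\{h=0\}$ consists of the line $s=s_L$ and the graph $r=1/q$. We may assume that the minimum point $s_q$ of $q$ satisfies $s_q\ge s_L$. Then (i) holds with $\widetilde\tau=\tau_a=q(s_L)^{-2}$ and $\tau_b=q(s_q)^{-2}$. All multiple zeros lie on the graph, where $F=c_2(A-C)\tau\neq0$. A simple zero at $\widetilde\tau$ is dominant, so (iii) holds.

Now let $J\ne\emptyset$. In both cases $\xi_1=\xi_2<\xi_3$ at $\tau_a$ and $\xi_1<\xi_2=\xi_3$ at $\tau_b$, so $I(\tau_a)>0>I(\tau_b)$. For $\tau\in J$ the zeros $s_1<s_2<s_3$ lie in $[s_Q,\infty)$. Therefore
\[
\frac{d}{dr}\,\frac{I}{2r^2}=\frac{d}{dr}\int_{s_1}^{s_3}(L-rQ)\cosh s\,ds=-\int_{s_1}^{s_3}Q\cosh s\,ds<0,
\]
which gives $\tau_M$. The nondominant zeros over $\overline J$ form one open arc. It follows $\xi_1$ from $\tau_M$ to $\tau_a$, then $\xi_2$ to $\tau_b$, then $\xi_3$ back to $\tau_M$. The function $F$ has opposite signs at the ends of this arc exactly when the arc contains $E$.
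\end{proof}

\section{Main results}
We begin with arbitrary domains. The first theorem makes the nonexistence threshold of \cite[Theorem 3.1]{Ku3} explicit, in analogy with the bound in \cite{LNY} for one large cross-diffusion rate. It also drops the condition $u^*/v^*\ne\gamma/\delta$.

\begin{thm}\label{general}
Let $\Omega$ be any smooth bounded domain.
\begin{enumerate}[{\rm(i)}]
\item Problem \eqref{L} has no nonconstant solution if $d\ge\overline d:=\max\{a_1/\delta,a_2\}/\lambda_1$.
\item If $E$ exists, $\kappa>0$, and $d\in(d^{(j+1)},d^{(j)})$ with $j$ odd, then \eqref{L} has a nonconstant solution.
\end{enumerate}
\end{thm}

We call $\Omega$ \emph{symmetric} in the following two cases.
\begin{itemize}
\item $\Omega=(0,1)$. Then we put $\Omega_+=\Omega$, $X=C(\overline\Omega)$ and $\mathcal H=H^1_0(\Omega)$.
\item $N\ge2$ and $\Omega$ is invariant under the rotations of the $(x_1,x_2)$-plane. Then $\Omega_+=\Omega\cap\{x_2>0\}$, $X$ consists of the functions in $C(\overline\Omega)$ even in $x_2$, and $\mathcal H$ of the functions in $H^1(\Omega)$ odd in $x_2$.
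\end{itemize}
For $w\in X$ define
\[
\Lambda=\min\int_\Omega|\nabla\varphi|^2,\qquad
\mu(d,w,\tau)=\min\int_\Omega\bigl(d|\nabla\varphi|^2-h_w(w,\tau)\varphi^2\bigr),
\]
where both minima are over $\varphi\in\mathcal H$ with $\|\varphi\|_2=1$. A solution $w\in X$ of \eqref{La} is \emph{half-stable} if $\mu\ge0$. This notion does not refer to the time-dependent model. On an interval, a nonconstant solution is half-stable exactly when it is monotone, because $w'$ is a Dirichlet eigenfunction with eigenvalue $0$.

For intervals, balls and spherical shells, $\Lambda=\lambda_1$. In the last two cases, the lowest nonradial mode has degree one, and for a nonconstant radial eigenfunction $\Phi$ the function $\partial_2\Phi\in\mathcal H$ has the same Rayleigh quotient as $\Phi$.

We say that \emph{condition} (M) holds if at least one of the following is true:
\begin{enumerate}[(M1)]
\item $B<A<C$;
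\item $C<A<B$ and $w^*$ is not dominant;
\item for some $\tau\in(0,\widetilde\tau)$ and $i\in\{1,3\}$, the zero $\xi_i(\tau)$ is not dominant and $F_i(\tau)<0$.
\end{enumerate}
This condition involves neither $d$ nor $\Omega$. Our main theorem is as follows.

\begin{thm}\label{main}
Let $\Omega$ be symmetric.
\begin{enumerate}[{\rm(i)}]
\item If $E$ exists and $\kappa>0$, then \eqref{L} has a half-stable nonconstant solution for every $d\in(0,\kappa/\Lambda)$. These can be chosen on one connected set of solutions $(d,w,\tau)$ containing $(\kappa/\Lambda,E)$.
\item Suppose that {\rm(M)} holds, and that either $\kappa\le0$ or $E$ does not exist. Then there is $d_0>0$ such that for every $d\in(0,d_0]$ problem \eqref{L} has two half-stable nonconstant solutions with different values of $\tau$. Some connected set of half-stable nonconstant solutions projects onto $(0,d_0]$.
\item Fix $a_i,b_i,c_i,\gamma$. For every $\delta>0$, with at most two exceptions, the converse holds: if \eqref{L} has half-stable nonconstant solutions along a sequence $d\to0$, then {\rm(M)} is satisfied.
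\end{enumerate}
\end{thm}

\begin{rem}\rm
Part (ii) applies on three open sets of parameters outside Theorem \ref{old}.
\begin{enumerate}[(a)]
\item It covers strong competition with $\kappa<0$, which occurs for instance if $A>(B+C)/2$ and $\gamma$ is large.
\item It covers part of weak competition with $\kappa<0$. For $\gamma=1$ and $(a_1,a_2,b_1,b_2,c_1,c_2)=(5,3,2,1,3,2)$ we have $u^*=v^*=1$, and $u^2h=(u-1)^2(2+u-2u^2)$ at $\tau=1$. So $\kappa=0$ and (M2) holds. Condition (M2) is open, and decreasing $a_1$ and $c_1$ by the same small amount makes $\kappa<0$.
\item By Lemma \ref{small}, (M3) holds if
\[
A>\max\{B,C\}\quad\text{and}\quad\delta a_1^3c_2^2<\gamma^2a_2^3b_1^2,
\]
or if $A<\min\{B,C\}$ and the last inequality is reversed. Here no positive constant solution exists.
\end{enumerate}
\end{rem}

The existence statements remain true for the original system.

\begin{thm}\label{lift}
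Let $\Omega$, the coefficients and $d$ be as in Theorem \ref{general}{\rm(ii)}, \ref{main}{\rm(i)} or \ref{main}{\rm(ii)}, and let $(d_1,d_2)=(\delta d,d)$. If $1/\beta+|\alpha/\beta-\gamma|$ is small enough, then \eqref{SKT} has a positive nonconstant solution. In the case of Theorem \ref{main}{\rm(ii)} it has at least two.
\end{thm}

The last result shows that the word ``odd'' cannot be deleted from Theorem \ref{general}.

\begin{thm}\label{counter}
There are a smooth bounded domain $\Omega\subset\R^3$ and a nonempty open set of parameters $(a_i,b_i,c_i,\gamma,\delta,d)$ for which $B<A<C$, $\kappa>0$ and $d^{(3)}<d<d^{(2)}$, but $E$ is the only solution of \eqref{L}.
\end{thm}

We do not know whether (M) gives solutions for all small $d$ on every domain, or whether Theorem \ref{counter} has an analogue for weak competition.

\section{A priori estimate}
For $\tau\in\T$, we call a solution of \eqref{La} \emph{intermediate} if it is neither of the constants $\xi_1(\tau)$, $\xi_3(\tau)$.

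\begin{lem}\label{apr}
If \eqref{La} has a nonconstant solution, then $\tau\in\T$ and $d<\overline d$. Every intermediate solution satisfies $\xi_1\le\min w\le\xi_2\le\max w\le\xi_3$.
\end{lem}
\begin{proof}
If $\tau\notin\T$, then $h(\cdot,\tau)$ changes sign at only one point $\xi$, and $d\|\nabla w\|_2^2=\int(w-\xi)h\le0$. Next,
\begin{equation}\label{hw}
h_w=\frac{u(a_1-2b_1u)+v(a_2-2c_2v)}{u+v}<\max\{a_1,a_2\}=\overline d\lambda_1 .
\end{equation}
So a nonconstant solution satisfies
\[
d\lambda_1\|w-\overline w\|_2^2\le\int_\Omega\bigl(h(w,\tau)-h(\overline w,\tau)\bigr)(w-\overline w)<\overline d\lambda_1\|w-\overline w\|_2^2 .
\]
The maximum principle gives $\xi_1\le w\le\xi_3$. If $w$ omits the value $\xi_2$, then $h(w,\tau)$ has one sign and integral zero, so $w\equiv\xi_1$ or $w\equiv\xi_3$.
\end{proof}

This proves Theorem \ref{general}(i).

\begin{lem}\label{lower}
For each $d'>0$ there is $\tau'>0$ such that $\int_\Omega F(w,\tau)>0$ for every intermediate solution with $d\ge d'$ and $\tau\le\tau'$.
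\end{lem}
\begin{proof}
Otherwise there are intermediate solutions $w_n$ with $d_n\ge d'$, $\tau_n\to0$ and $\int f=\int g\le0$. Since $w_n$ and $\Delta w_n$ are bounded, a subsequence converges uniformly to some $w$. By Lemmas \ref{small} and \ref{apr}, $-a_2/c_2\le w\le a_1/b_1$ and $w$ vanishes somewhere. The limits $w_+(a_1-b_1w_+)$ and $w_-(a_2-c_2w_-)$ of $f$ and $g$ are nonnegative, so they vanish identically. By continuity $w\equiv0$. Then $u_n,v_n\to0$ uniformly and $f(u_n,v_n)>0$ for large $n$, a contradiction.
\end{proof}

Consequently the solutions of \eqref{L} with $d\ge d'$ lie in a compact subset of $C(\overline\Omega)\times(0,\infty)$. We next let $d\to0$. Part (i) of the following lemma uses a stationary form of the invasion property of Aronson and Weinberger \cite{AW}. Part (ii) starts from a standard identity for stable solutions; compare \cite{BCN}.

\begin{lem}\label{sing}
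Let $w_n$ be intermediate solutions with $d_n\to0$ and $\tau_n\to\tau_0\ge0$. Suppose that $\xi_i(\tau_n)\to\xi_i^0$ and $I(\tau_n)\to I_0$.
\begin{enumerate}[{\rm(i)}]
\item If $I_0>0$, then $\limsup\max w_n<\xi_3^0$. If $I_0<0$, then $\liminf\min w_n>\xi_1^0$.
\item If $\Omega$ is symmetric, $\tau_0>0$, and the $w_n$ are half-stable, then $\operatorname{dist}(w_n,\{\xi_1^0,\xi_3^0\})\to0$ in measure.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\ep_n=\sqrt{d_n}$.

(i) By symmetry let $I_0>0$. The function $h(\cdot,\tau_0)$ is locally Lipschitz, nonpositive on $[\xi_1^0,\xi_2^0]$, and positive on $(\xi_2^0,\xi_3^0)$. Minimize $\int(\frac12|\nabla U|^2-H(U,\tau_0))$ on a ball of radius $R$, among functions with values in $[\xi_1^0,\xi_3^0]$ and boundary value $\xi_1^0$. A minimizer $U$ solves $\Delta U+h(U,\tau_0)=0$. Since $I_0>0$, we can fix $R$ so large that $U$ has less energy than the constant $\xi_1^0$. Then $\max U>\xi_2^0$, and $\eta:=\xi_3^0-\max U>0$ by the strong maximum principle.

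Let $W$ solve the same equation in $\R^N$, with values in $[\xi^0_1,\xi^0_3]$. We claim that
\begin{equation}\label{inv}
W\ge\xi_3^0-\eta\ \text{ on a ball of radius }R\quad\Longrightarrow\quad W\equiv\xi_3^0 .
\end{equation}
Indeed, $W>\xi_1^0$ everywhere, and $W$ lies above one translate of $U$. By sliding and the strong maximum principle it lies above all translates. Hence $\inf W>\xi_2^0$. A limit of translates of $W$ attains this infimum, so $h(\inf W,\tau_0)\le0$. This proves \eqref{inv}.

For any points $x_n\in\overline\Omega$, a subsequence of $w_n(x_n+\ep_ny)$ converges locally uniformly to a solution $W$, either in $\R^N$ or in a half-space with the Neumann condition. In the latter case we extend $W$ by reflection. Consider the continuous functions
\[
m_n(x)=\max_{x'\in\overline\Omega}\,\bigl(\xi_3(\tau_n)-w_n(x')\bigr)e^{-|x-x'|/\ep_n}.
\]
Since $w_n$ takes the value $\xi_2(\tau_n)$, we have $\max m_n>\eta$ for large $n$. Suppose that $\max w_n\to\xi_3^0$ along a subsequence. Every limit taken at maximum points is then identically $\xi_3^0$, so $\min m_n\to0$. Hence $m_n(x_n)=\eta e^{-2R}$ for some $x_n$. A limit $W$ taken at these points is not identically $\xi_3^0$. But $W\ge\xi_3^0-\eta$ on the part of $\{|y|<2R\}$ in the limiting domain, and this part contains a ball of radius $R$. This contradicts \eqref{inv}.

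(ii) We omit the index $n$ and fix $\zeta\in C_c^\infty(\Omega_+)$. Let $\varphi$ be the minimizer for $\mu$ which is positive in $\Omega_+$. The numbers $\mu\ge0$ are bounded. Interior gradient estimates and the Harnack inequality on balls of radius $\ep$ give
\[
\ep|\nabla w|+\ep|\nabla\varphi|/\varphi\le C_0\quad\text{on }\operatorname{supp}\zeta .
\]
The function $p=\ep\partial_iw$ solves the linearized equation. For $\chi=\zeta p$, integration by parts gives
\[
d\int\Bigl|\nabla\chi-\chi\frac{\nabla\varphi}{\varphi}\Bigr|^2+\mu\int\chi^2
=\int(d|\nabla\chi|^2-h_w\chi^2)=d\int p^2|\nabla\zeta|^2\to0 .
\]
Thus $\ep|\nabla\chi|\le C_0|\chi|+o(1)$, where the error tends to $0$ in $L^2$.

Given $\eta>0$, choose a smooth odd nondecreasing function $\vartheta$ with $\vartheta(s)=1$ for $s\ge\eta$ and $|s\vartheta'(s)|\le\eta$. It suffices to let $\vartheta$ vary slowly in $\log s$. Then
\[
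\int|\chi|-\eta|\Omega|\le\int\chi\vartheta(\chi)=-\ep\int w\,\partial_i\bigl(\zeta\vartheta(\chi)\bigr)\le C_0\eta+o(1).
\]
So $\ep\nabla w\to0$ in $L^1_{\rm loc}(\Omega_+)$, and hence in $L^2_{\rm loc}(\Omega_+)$. It follows that
\[
\int\zeta^2h^2=d\int\nabla w\cdot\nabla(\zeta^2h)\to0 .
\]
Therefore $w$ approaches in measure the zero set $\{\xi_1^0,\xi_2^0,\xi_3^0\}$ of $h(\cdot,\tau_0)$. If these three points are distinct, then $h_w(\xi_2^0,\tau_0)>0$. Take a cutoff function $k$ equal to $1$ near $\xi^0_2$ and supported where $h_w(\cdot,\tau_0)>0$. Half-stability gives
\[
\int h_w\,\zeta^2k(w)^2\le d\int|\nabla(\zeta k(w))|^2\to0,
\]
which excludes $\xi_2^0$. For $N\ge2$ the conclusion extends from $\Omega_+$ to $\Omega$ by evenness.
\end{proof}

\section{Existence of nonconstant solutions}
On a symmetric domain, put
\[
(\psi,Y)=(\cos\pi x,\,-\partial_x)\ \text{ if }N=1,\qquad
(\psi,Y)=(x_1,\,x_2\partial_1-x_1\partial_2)\ \text{ if }N\ge2 .
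\]
Then $\int_\Omega\psi=0$, and $Y\psi>0$ in $\Omega_+$. For $t\ge0$ define on $X\times(0,\infty)$
\[
\Psi_{d,t}(w,\tau)=\Bigl(w-(1-\Delta)^{-1}\Bigl[w+\frac{h(w,\tau)+t\psi}{d}\Bigr],\ -\int_\Omega F(w,\tau)\Bigr),
\]
where the inverse is taken with the Neumann condition. On a general domain we use only $t=0$ and $X=C(\overline\Omega)$. This map is a compact perturbation of the identity, its zeros are smooth, and for $t=0$ they are the solutions of \eqref{L} in $X\times(0,\infty)$. All open sets used below are bounded, and $\tau$ is bounded away from $0$ on them.

We recall the index computation of \cite[Lemma 5.2]{Ku3}. At $E$, the derivative of $\Psi_{d,0}$ multiplies the $j$-th Neumann mode, $j\ge1$, by $(\lambda_j-\kappa/d)/(1+\lambda_j)$. On constant pairs $(w,\tau)$ its determinant is $|\Omega|(h_wF_\tau-h_\tau F_w)/d\neq0$. The sign $\iota$ of this number does not depend on $d$. Set $\iota=0$ if $E$ does not exist.

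Given $d'>0$, let $\mathcal O=\{\|w\|_\infty<R,\ 1/R<\tau<R\}$ with $R$ large. By Section 4 and a homotopy to $\overline d$,
\begin{equation}\label{total}
\deg(\Psi_{d,0},\mathcal O,0)=\iota\qquad(d\ge d').
\end{equation}
We write $\mathcal B$ for a small open ball about $E$, and put $\mathcal B=\emptyset$ if $E$ does not exist.

\begin{proof}[Proof of Theorem \ref{general}{\rm(ii)}]
The index of $E$ is $(-1)^j\iota=-\iota$. By \eqref{total}, the degree on $\mathcal O\setminus\overline{\mathcal B}$ is $2\iota\ne0$.
\end{proof}

Now let $\Omega$ be symmetric. Since $\Omega_+$ is connected, $\mu$ is a simple eigenvalue of $-d\Delta-h_w$ on $\mathcal H$. Its normalized eigenfunction $\varphi$, taken positive in $\Omega_+$, depends continuously on $(d,w,\tau)$.

\begin{lem}\label{split}
If $t>0$ and the first component of $\Psi_{d,t}(w,\tau)$ vanishes, then
\[
\mu\int_\Omega\varphi\,Yw=t\int_\Omega\varphi\,Y\psi>0 .
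\]
In particular $\mu\neq0$.
\end{lem}
\begin{proof}
The operator $Y$ commutes with $\Delta$, so $(-d\Delta-h_w)Yw=tY\psi$. Moreover $Yw\in\mathcal H$. For $N\ge2$, $Yw$ satisfies the Neumann condition because rotations preserve $\Omega$. Multiply by $\varphi$ and integrate.
\end{proof}

Suppose that $\Psi_{d,0}$ has no half-stable zero on the boundary of an open set $\mathcal V$. By compactness, for small $t>0$ no zero of $\Psi_{d,t}$ on $\partial\mathcal V$ has $\mu\ge0$. By Lemma \ref{split}, the integer
\[
\deg_+(d,\mathcal V):=\deg(\Psi_{d,t},\mathcal V\cap\{\mu>0\},0)
\]
is then defined and independent of small $t>0$. It is additive in $\mathcal V$. It is invariant under homotopies of $d$, of $\mathcal V$ and of the second component of $\Psi$, provided no half-stable zero at $t=0$ meets the boundary. If it is nonzero, letting $t\to0$ gives a half-stable zero in $\mathcal V$. For $d\ge\overline d$ it is the ordinary degree, because $\mu>0$ by \eqref{hw} and $\Lambda\ge\lambda_1$. In particular,
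\begin{equation}\label{totalp}
\deg_+(d,\mathcal O)=\iota\qquad(d\ge d').
\end{equation}
The usual continuation argument (see \cite{Ra}) applies to this degree.

\begin{lem}\label{cont}
Let $\mathcal S$ be open and closed in the set of half-stable solutions $(d,w,\tau)$ of \eqref{L} with $0<d\le d_0$. If $\deg_+$ is nonzero on a small neighborhood of the slice $\mathcal S\cap\{d=d_0\}$, then a component of $\mathcal S$ projects onto $(0,d_0]$.
\end{lem}
\begin{proof}
Each set $\mathcal S\cap\{d\ge d'\}$ is compact. If the conclusion fails, every component meeting the slice is compact. By Whyburn's separation lemma, the slice lies in a compact, relatively open subset of $\mathcal S$. This subset has no point with small $d$, which contradicts homotopy invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Apply Lemma \ref{cont} to all half-stable solutions, with $d_0=\overline d$. The slice is $\{E\}$, and $\iota\ne0$. Since $\mu(d,E)=d\Lambda-\kappa$, the resulting component contains $(d,E)$ for $\kappa/\Lambda\le d\le\overline d$, and contains only nonconstant solutions for $d<\kappa/\Lambda$. For later use, note that $\deg_+(d,\mathcal O\setminus\overline{\mathcal B})=\iota$ when $d<\kappa/\Lambda$.
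\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
\emph{Step 1.} We find $d_0>0$ and, for each $d\le d_0$, an interval $[\tau_1,\tau_2]\subset\T$ with the following property: $\int F$ is positive on all half-stable intermediate solutions at one endpoint, and negative on all those at the other.

Under (M1), take $\tau_2$ small, so that $F_1(\tau_2)<0$ and $F_3(\tau_2)<0$. Under (M3), take for $\tau_2$ the value given there. In both cases Lemma \ref{sing} provides $d_0$ such that $\int F<0$ on all half-stable intermediate solutions with $\tau=\tau_2$ and $d\le d_0$. Lemma \ref{lower} then provides $\tau_1=\tau_1(d)$.

Under (M2), Lemma \ref{geom} gives $\tau^*<\widetilde\tau$ or $\tau^*\in\overline J$. In the first case $w^*=\xi_i(\tau^*)$ with $i\in\{1,3\}$, because $\kappa\le0$. This zero stays nondominant near $\tau^*$ and $F_i$ changes sign, so (M3) holds. In the second case, fix $\tau_1<\tau_M<\tau_2$ close to $\tau_M$. At each endpoint exactly one of $\xi_1,\xi_3$ is nondominant, and by Lemma \ref{geom}(ii) the values of $F$ at these two zeros have opposite signs. By Lemma \ref{sing}, half-stable intermediate solutions converge to these zeros in measure as $d\to0$. This gives $d_0$.

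\emph{Step 2.} Fix $d\le d_0$. For small $\eta>0$ and large $R$ put
\[
\mathcal U=\{(w,\tau)\in\mathcal O:\ \tau_1<\tau<\tau_2,\ \ \|w-\xi_i(\tau)\|_\infty>\eta\ \ (i=1,3)\}.
\]
By Lemma \ref{apr}, for any diffusion rate, the solutions of \eqref{La} in $\overline{\mathcal U}$ are the intermediate ones with $\tau\in[\tau_1,\tau_2]$. They lie on $\partial\mathcal U$ only if $\tau\in\{\tau_1,\tau_2\}$.

Fix $\tau_3\in(\tau_1,\tau_2)$. By Step 1 we may deform the second component of $\Psi$ linearly to $\tau-\tau_3$ or to $\tau_3-\tau$. After that we may move $d$ to $\overline d$. The only remaining zero is $(\xi_2(\tau_3),\tau_3)$. It is nondegenerate, because $0<h_w<\overline d\lambda_1$ there. Hence
\[
\deg_+(d,\mathcal U)=\pm1 .
\]
If $E$ exists, then $\kappa\le0$. So $E\notin\overline{\mathcal U}$, and $E$ is a nondegenerate zero of index $\iota$ with $\mu>0$. In all cases \eqref{totalp} gives
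\[
\deg_+\bigl(d,\mathcal O\setminus(\overline{\mathcal U}\cup\overline{\mathcal B})\bigr)=\mp1 .
\]
Each of these two open sets contains a half-stable nonconstant solution. The first has $\tau\in(\tau_1,\tau_2)$, and the second has $\tau\notin[\tau_1,\tau_2]$.

Finally, apply Lemma \ref{cont} to the half-stable intermediate solutions of \eqref{L} with $\tau\le\tau_2$ in cases (M1) and (M3), and with $\tau_1\le\tau\le\tau_2$ in the remaining case. This gives the connected set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
After the normalization of Section 2, $d_1=d_2=d$ and the parameter $\ep=(1/\beta,\alpha/\beta-1)$ is small. Put
\[
w=u-\frac\alpha\beta v,\qquad z=uv+\frac d\beta v .
\]
For $(w,z)$ in a compact subset of $\R\times(0,\infty)$ and $\ep$ near $0$, these relations determine positive $u,v$ as smooth functions of $(w,z,\ep)$. System \eqref{SKT} is the case $t=0$ of the Neumann problem
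\begin{equation}\label{wz}
d\Delta w+f-\frac\alpha\beta g+t\psi=0,\qquad \Delta z+\frac1\beta g=0 .
\end{equation}
Write $z=\tau+\zeta$ with $\overline\zeta=0$. Given the first equation, the second is equivalent to
\[
\int_\Omega f=0,\qquad\zeta=\beta^{-1}(-\Delta)^{-1}(g-\overline g).
\]
For $(w,\tau)\in\overline{\mathcal O}$ the last equation has a unique small solution $\zeta=O(|\ep|)$ in $X$, by contraction. Substituting it, we reduce \eqref{wz} to an equation $\Psi^\ep_{d,t}(w,\tau)=0$. Here $\Psi^\ep_{d,t}$ is a compact perturbation of the identity, is continuous in $\ep$, and tends to $\Psi_{d,t}$ uniformly as $\ep\to0$. The positive constant solution of \eqref{SKT}, if there is one, corresponds to a point tending to $E$. The case of Theorem \ref{general}(ii) now follows from the stability of the degree.

In the other cases, let $\mathcal V$ be one of the sets found above with $E\notin\overline{\mathcal V}$ and $\deg_+(d,\mathcal V)\ne0$. It suffices to find a zero of $\Psi^\ep_{d,0}$ in $\mathcal V$. The zeros in $\overline{\mathcal V}$ with $t$ and $\ep$ small lie in a fixed compact set. So there is $\eta>0$ such that, for small $t$ and $\ep$, each zero satisfies the following: the first two eigenvalues of $-d\Delta-h_w(w,\tau)$ on $\mathcal H$ differ by at least $2\eta$; $\int\varphi\,Y\psi\ge\eta$; and $\mu<-\eta$ if the zero lies on $\partial\mathcal V$.

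Apply $Y$ to \eqref{wz}. Since $\Lambda>0$, the second equation gives $\|Yz\|_2\le C_0|\ep|\,\|Yw\|_2$. The first then gives
\[
\bigl\|(-d\Delta-h_w(w,\tau))Yw-tY\psi\bigr\|_2\le C_0|\ep|\,\|Yw\|_2 .
\]
Put $a=\int\varphi\,Yw$, and suppose that $|\mu|\le\eta$. Projecting orthogonally to $\varphi$, we get $\|Yw\|_2\le C_0(|a|+t)$. Projecting onto $\varphi$, we get
\[
\mu a\ge\eta t-C_0|\ep|(|a|+t)\ge\tfrac12\eta\,(t-|a|)
\]
for small $\ep$, uniformly in $t$. Thus for $t>0$ we have $a\ne0$ when $|\mu|\le\eta$, and $\mu a>0$ when $|\mu|=\eta$.

For fixed small $t>0$, the zeros $(\ep,w,\tau)$ therefore split into the disjoint closed sets
\[
Z^\pm=\{\pm\mu\ge\eta\}\cup\{|\mu|\le\eta,\ \pm a\ge0\}.
\]
The set $Z^+$ avoids $\partial\mathcal V$. By Lemma \ref{split}, its slice at $\ep=0$ consists of the zeros with $\mu>0$, and so has nonzero degree. By homotopy invariance every slice of $Z^+$ is nonempty. Letting $t\to0$ with $\ep$ fixed, we obtain a zero of $\Psi^\ep_{d,0}$ with $\mu\ge-\eta$. It lies in $\mathcal V$.
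\end{proof}

\section{Necessity of the condition (M)}
For $i\in\{1,3\}$, we call $\delta$ a \emph{borderline value of type $i$} if one of the following holds:
\begin{enumerate}[(a)]
\item $I(\tau)=0$ and $(\xi_i(\tau),\tau)=E$ for some $\tau\in\T$;
\item $I(\tau)=0$ and $F_i(\tau)<0$ for some $\tau\in(0,\widetilde\tau)$;
\item $I(0)=0$, and $F_i(\tau)<0$ for small $\tau$.
\end{enumerate}

\begin{lem}\label{border}
For fixed $a_i,b_i,c_i,\gamma$, condition {\rm(M)} fails for at most two borderline values.
\end{lem}
\begin{proof}
We use the original variables. As functions of $(u,\tau)$, neither $h$ nor $F$ involves $\delta$. So $\T$, the $F_i$, and the $u$-coordinates $z_1<z_2<z_3$ of the zeros are independent of $\delta$. Since $dw=(\delta+\gamma\tau u^{-2})\,du$,
\[
\frac{I(\tau)}{\delta+\gamma\tau z_2^{-2}}=\int_{z_1}^{z_3}h\,du+\frac{\gamma\tau}{\delta+\gamma\tau z_2^{-2}}\int_{z_1}^{z_3}h\,(u^{-2}-z_2^{-2})\,du .
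\]
The last integral is negative, so this quotient is strictly increasing in $\delta$. So is $I(0)$. If $\delta$ is a borderline value of type $3$, then the zero $\xi_3$ in question is nondominant for every smaller $\delta$, and (M) holds for all those values. Hence (M) fails for at most one value of type $3$. The same argument, with larger $\delta$, applies to type $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Let $(w_n,\tau_n)$ be half-stable nonconstant solutions with $d_n\to0$, and pass to a subsequence as in Lemma \ref{sing}. By Lemma \ref{border}, it suffices to show that (M) holds or $\delta$ is a borderline value. Note that (M) holds whenever $E$ exists and $w^*$ is not dominant.

Suppose that $\tau_0>0$ and $I_0\neq0$. By Lemma \ref{sing}, $w_n$ converges in measure to a nondominant zero. By \eqref{Lb}, $F$ vanishes there. So this zero is $E$, and (M) holds.

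Suppose that $\tau_0>0$ and $I_0=0$. Then the $\xi_i^0$ are all equal or all distinct. If they were equal, \eqref{Lb} would make $E$ a triple zero, contrary to Lemma \ref{geom}(iii). So $\tau_0\in\T$, and Lemma \ref{sing}(ii) with \eqref{Lb} gives $F_1(\tau_0)F_3(\tau_0)\le0$. If the product is zero, (a) holds. If it is negative, then either $\tau_0<\widetilde\tau$ and (b) holds, or $\tau_0=\tau_M$ and (M) holds by Lemma \ref{geom}(ii).

Suppose that $\tau_0=0$. The function $F=u(a_1-b_1u)-c_1\tau$ is concave in $u$, so $\{w:F(w,\tau)>0\}$ is an interval. By \eqref{Lb} and Lemma \ref{apr}, $F_1$ and $F_3$ cannot both be positive for small $\tau$. If both are negative, (M1) holds. Otherwise we may assume $F_1>0>F_3$. Then $I(0)<0$ gives (M3), and $I(0)=0$ gives (c). If $I(0)>0$, Lemma \ref{sing}(i) provides $\xi\in(0,\xi_3^0)$ with $w_n\le\xi$ for large $n$. As $F(\xi,0)>0$, we get $F(\cdot,\tau_n)>0$ on $[\xi_1(\tau_n),\xi]$ for large $n$. This contradicts \eqref{Lb}.
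\end{proof}

\section{A domain without nonconstant solutions}
To prove Theorem \ref{counter}, we take
\[
\gamma=\delta=a_1=a_2=b_1=c_2=1,\qquad b_2=c_1=c>3 .
\]
This is a case of strong competition. Put $\sigma=2\sqrt\tau$, $S=u+v=\sqrt{w^2+\sigma^2}$, and $\sigma^*=2/(c+1)<1/2$. Then
\[
h=w(1-S),\qquad f+g=S-S^2-\tfrac12(c-1)\sigma^2=S-w^2-\sigma^2/\sigma^* .
\]
The constant solution is $(w,\sigma)=(0,\sigma^*)$, and $\kappa=1-\sigma^*$. We may replace $F$ by $f+g$ in the constraint.

We first work on the hemisphere $\Sigma=\{x\in\R^3:|x|=1,\ x_3>0\}$, with longitude $\theta$. Let $\rho$ be a smooth positive weight equal to $1$ near $\partial\Sigma$, and consider
\begin{equation}\label{W}
\begin{cases}
d\rho^{-1}\operatorname{div}(\rho\nabla w)+w(1-S)=0\ \text{ in }\Sigma,\qquad\partial_\nu w=0\ \text{ on }\partial\Sigma,\\
\int_\Sigma\rho\,(f+g)=0 .
\end{cases}
\end{equation}
Let $\lambda_j(\rho)$ be the Neumann eigenvalues of $-\rho^{-1}\operatorname{div}(\rho\nabla\,\cdot\,)$. For $\rho=1$ they are $0,2,2,6,\dots$, and the eigenvalue $2$ has the eigenfunctions $x_1,x_2$. Put $d^*=\kappa/2\in(1/4,1/2)$.

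As in Lemma \ref{apr}, nonconstant solutions of \eqref{L} or \eqref{W} satisfy $S\le1$. Testing with $w-\overline w$ gives
\begin{equation}\label{dq}
d\int|\nabla w|^2=\int(1-q)(w-\overline w)^2,\qquad q=\frac{S+S_0}{2}+\frac{(w+\overline w)^2}{2(S+S_0)},
\end{equation}
where $S_0=\sqrt{\overline w^2+\sigma^2}$. For \eqref{W}, integrals and means carry the weight $\rho$.

Problem \eqref{W} is a thin-domain limit of \eqref{L}, of the kind studied by Hale and Raugel \cite{HR}. Round off the two edges of $\Sigma\times(0,1)$ at scale $1/n$ to obtain smooth, uniformly Lipschitz subdomains $G_n$, and set
\[
\Omega_n=\{(1+z\rho(x)/n)\,x:\ (x,z)\in G_n\}\subset\R^3 .
\]
On $\Omega_n$ we use $n$ times Lebesgue measure. In the coordinates $(x,z)$ this measure is $(1+o(1))\rho\,dx\,dz$, and
\[
|\nabla\varphi|^2=(1+o(1))\,|\nabla_x\varphi-z\rho^{-1}\varphi_z\nabla\rho|^2+n^2\rho^{-2}\varphi_z^2 .
\]
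The $G_n$ have uniformly bounded $H^1$ extension operators. Hence a sequence $\varphi_n$ bounded in $H^1(\Omega_n)$ has a subsequence converging strongly in $L^2$ to some $\varphi\in H^1(\Sigma)$ independent of $z$. Along it the Dirichlet integral is lower semicontinuous, and $\int\nabla\varphi_n\cdot\nabla\chi\to\int_\Sigma\rho\nabla\varphi\cdot\nabla\chi$ for smooth $\chi=\chi(x)$. In particular, $\lambda_j(\Omega_n)\to\lambda_j(\rho)$ by the min-max principle.

\begin{lem}\label{limit}
Suppose that $1/d$ is none of the $\lambda_j(\rho)$. Let $(w_n,\sigma_n)$ be nonconstant solutions either of \eqref{L} on $\Omega_n$, or of \eqref{W} with $(d_n,\rho_n)\to(d,\rho)$ in $\R\times C^1(\overline\Sigma)$. Then a subsequence converges to a solution $(w,\sigma)$ of \eqref{W} with $\sigma>0$. The convergence is in $L^2$, and in $C^1$ in the second case. The limit is nonconstant unless $\kappa/d$ is one of the $\lambda_j(\rho)$.
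\end{lem}
\begin{proof}
The $w_n$ are bounded in $L^\infty$ and in $H^1$. The remarks above and elliptic regularity give a limit satisfying \eqref{W} with $\sigma\ge0$. If $\sigma=0$, the constraint reads $\int\rho|w|(1-|w|)=0$. Since $w\in H^1$ and $|w|\le1$, it is one of the constants $0,\pm1$.

If $w=\pm1$ and $\sigma=0$, the functions $q$ in \eqref{dq} are bounded and tend to $2$ in measure. By \eqref{dq}, the functions $(w_n-\overline w_n)/\|w_n-\overline w_n\|_2$ are bounded in $H^1$, hence precompact in $L^2$. After this normalization the right side of \eqref{dq} tends to $-1$, which is impossible.

If $w=0$, a subsequence of $w_n/\|w_n\|_2$ converges to an eigenfunction with eigenvalue $(1-\sigma)/d$. This excludes $\sigma=0$, and it proves the last assertion.
\end{proof}

Put $w=\sigma W$. The constraint becomes $\int_\Sigma\rho P=0$, where
\[
P(W,\sigma)=\sqrt{1+W^2}-\sigma W^2-\sigma/\sigma^* .
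\]
With an auxiliary parameter $t$, define the energy density
\[
e(W;\sigma,t)=\frac d2|\nabla W|^2-\frac12W^2+\frac\sigma3(1+W^2)^{3/2}+tP(W,\sigma).
\]
Then \eqref{W} says that the derivatives of $\int_\Sigma\rho e$ with respect to $W$ and $t$ vanish at $t=0$. For a function $\chi$ on $\Sigma$ write
\[
\chi^\phi(\theta,x_3)=\chi(\theta+\phi,x_3),\qquad[\chi]_k(x_3)=\int_0^{2\pi}\chi\cos k\theta\,d\theta .
\]

\begin{lem}\label{circle}
Let $\rho=1$. Fix $c$ large, and then $d<d^*$ close to $d^*$. The nonconstant solutions $(W,\sigma)$ of \eqref{W} form a single circle $\{(W_0^\phi,\sigma_0)\}_\phi$. The function $W_0$ belongs to a smooth family $W_{\sigma,t}(x_1)$ of critical points of $\int_\Sigma e$, defined for $(\sigma,t)$ near $(\sigma_0,0)$. With $\mathbf e(\sigma,t)=e(W_{\sigma,t};\sigma,t)$, the following hold at $(\sigma_0,0)$.
\begin{enumerate}[{\rm(i)}]
\item The kernel of the second variation at $W_0$ is spanned by $\partial_\theta W_0$.
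\item $k_0:=\partial_\sigma\int_\Sigma P(W_{\sigma,0},\sigma)\neq0$.
\item $[\mathbf e]_2$, $[\partial_\sigma\mathbf e]_2$ and $[\partial_t\mathbf e]_2$ are linearly independent, and $[\mathbf e]_4\not\equiv0$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: there is no nonconstant solution at $d=d^*$.} For such a solution, \eqref{dq} and the Poincar\'e inequality give
\[
\int(S+S_0)(w-\overline w)^2\le2\sigma^*\int(w-\overline w)^2 .
\]
Since $S+S_0\ge\max\{2\sigma,|\overline w|,|w-\overline w|\}$, we get $\sigma\le\sigma^*$, $|\overline w|\le2\sigma^*$ and, by H\"older's inequality, $\|w\|_3\le C_0\sigma^*$. As $|\Delta w|\le4|w|$, elliptic estimates give $\|w\|_\infty\le C_0\sigma^*$, with $C_0$ independent of $c$. Fix $c$ so large that this forces $S\le1/2$. Then $S-S^2\ge\sigma-\sigma^2$, strictly where $w\ne0$. The constraint gives $\sigma-\sigma^2<\frac12(c-1)\sigma^2$, that is, $\sigma>\sigma^*$. This is a contradiction.

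By Lemma \ref{limit}, for $d$ near $d^*$ all nonconstant solutions are therefore close to $(0,\sigma^*)$.

\emph{Step 2: the small solutions.} Let $(\sigma,t,d)$ be near $(\sigma^*,0,d^*)$, and substitute $W=bV$ with $b^2=2da/(\sigma-t)$. The Euler-Lagrange equation becomes
\begin{equation}\label{V}
\Delta V+\ell V-aV^3+ma^2V^5+O(a^3)=0,
\end{equation}
where
\[
\ell=\frac{1-\sigma-t(1-2\sigma)}{d},\qquad m=\frac{d(\sigma-3t)}{2(\sigma-t)^2}.
\]
In this proof $O(a^k)$ means $a^k$ times a function smooth in all variables, also at $a=0$. At $t=0$ the Jacobian $\partial(\ell,m)/\partial(\sigma,t)$ equals $1/\sigma$. So we may use $(\ell,m,d)$ as parameters.

On functions of $x=x_1$ we have $\Delta V=((1-x^2)V')'$, the Neumann condition holds automatically, and the kernel of $\Delta+2$ is spanned by $x$. Impose $\int(V-x)x=0$. The implicit function theorem solves \eqref{V} in this class for $(V,\ell)$ near $(x,2)$, smoothly in $(a,m,d)$:
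\[
V=x+aV_1+a^2(V_2+mV_3)+O(a^3),\qquad \ell=2+\tfrac35a+a^2(\ell_2+m\ell_3)+O(a^3).
\]
Here the $V_i$ are fixed odd polynomials and $\ell_2,\ell_3$ are fixed numbers. From $(\Delta+2)V_1=x^3-\frac35x$ and $(\Delta+2)V_3=-x^5-\ell_3x$, the leading terms of $V_1$ and $V_3$ are $-x^3/10$ and $x^5/28$. Since $\partial_a\ell>0$, the pair $(a,m)$ is a system of local coordinates for $(\sigma,t)$ at fixed $d$. For $a>0$ we set $W_{\sigma,t}=bV$ with $b>0$.

Every small nonzero critical point is a rotation of $W_{\sigma,t}$. Indeed, by the Lyapunov-Schmidt reduction it is determined by its projection on $\operatorname{span}\{x_1,x_2\}$. After a rotation this projection is $bx_1$ with $b>0$. The complementary equation can be solved among functions of $x_1$, so by uniqueness the critical point is of the above form.

At $t=0$ we have $d=(1-\sigma)/\ell$ and
\[
\frac1{|\Sigma|}\int_\Sigma P=1-\frac\sigma{\sigma^*}+\frac{(1-2\sigma)d}{3\sigma}\,a+O(a^2).
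\]
Hence the constraint defines a curve $(\sigma(a),d(a))$ through $(\sigma^*,d^*)$ with $\sigma'(0)>0$ and $d'(0)<0$. Each $d<d^*$ near $d^*$ thus corresponds to exactly one small $a>0$. This gives the circle. At fixed $d$ we have $\partial_\sigma a<0$, so the same formula gives $k_0<0$.

The linearization $\Delta+\ell-3aV^2+O(a^2)$ has two eigenvalues near $0$. The one whose eigenfunction is odd in $x_2$ is $0$, with eigenfunction $\partial_\theta V$. The other is $\frac35a-\frac95a+O(a^2)\ne0$. This proves (i) and (ii).

\emph{Step 3: the energy density.} Up to an additive constant, $\mathbf e=db^2\widehat e$, where
\begin{align*}
\widehat e&=\tfrac12(1-x^2)(V')^2-\tfrac12\ell V^2+\tfrac14aV^4-\tfrac16ma^2V^6+O(a^3)\\
&=\Pi_0+a\Pi_1+a^2(\Pi_2+m\Pi_3)+O(a^3).
\end{align*}
The $\Pi_i$ are fixed even polynomials. The leading terms of $\Pi_0,\Pi_1,\Pi_3$ are
\[
-\tfrac32x^2,\qquad\bigl(\tfrac3{10}+\tfrac2{10}+\tfrac14\bigr)x^4=\tfrac34x^4,\qquad
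-\bigl(\tfrac5{28}+\tfrac2{28}+\tfrac16\bigr)x^6=-\tfrac5{12}x^6 .
\]
Now $[x_1^{2k}]_{2l}$ is a positive multiple of $(1-x_3^2)^k$ if $k\ge l$, and is zero if $k<l$. So $[\Pi_0]_2,[\Pi_1]_2,[\Pi_3]_2$ are linearly independent. The three functions in (iii) span the same space as $[\widehat e\,]_2$, $[\partial_a\widehat e\,]_2$ and $a^{-2}[\partial_m\widehat e\,]_2$. These tend to $[\Pi_0]_2,[\Pi_1]_2,[\Pi_3]_2$ as $a\to0$. Finally, $[\widehat e\,]_4=a[\Pi_1]_4+O(a^2)\not\equiv0$. This proves (iii).
\end{proof}

\begin{lem}\label{weight}
For $c$ and $d$ as in Lemma \ref{circle}, there are weights $\rho$, arbitrarily close to $1$ in $C^1(\overline\Sigma)$, for which \eqref{W} has no nonconstant solution.
\end{lem}
\begin{proof}
The functional $\int_\Sigma(1+p)\,e(W;\sigma,t)$ is smooth in $W\in H^1(\Sigma)$, $p\in C(\overline\Sigma)$ and $(\sigma,t)$, because $H^1(\Sigma)$ embeds in every $L^r$ with $r<\infty$. Restrict it to those $W$ for which $W-W_0$ is $L^2$-orthogonal to $\partial_\theta W_0$. By Lemma \ref{circle}(i), for $(\sigma,t,p)$ near $(\sigma_0,0,0)$ the restriction has a unique critical point near $W_0$. For $p=0$ this point is $W_{\sigma,t}$, which is even in $\theta$. The critical value is smooth, and
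\[
\mathcal K(\sigma,t,p)=\int_\Sigma\mathbf e(\sigma,t)+\int_\Sigma p\,\mathbf e(\sigma,t)+\mathcal Q_{\sigma,t}(p)+O(\|p\|_\infty^3)
\]
with a quadratic form $\mathcal Q_{\sigma,t}$. From now on $\mathbf e$, its derivatives and $\mathcal Q$ are evaluated at $(\sigma_0,0)$.

Let $p_1=y_1(x_3)\cos2\theta+y_2(x_3)\sin2\theta$ with $y_1,y_2\in C_c^\infty(0,1)$. If $\chi$ is even in $\theta$, then
\[
\int_\Sigma p_1^\phi\chi=\int_0^1(y_1\cos2\phi+y_2\sin2\phi)[\chi]_2\,dx_3 .
\]
By Lemma \ref{circle}(iii) we can choose $y_1,y_2$ so that, for all $\phi$,
\begin{equation}\label{p1}
\int_\Sigma p_1^\phi\,\mathbf e=0,\qquad\int_\Sigma p_1^\phi\,\partial_\sigma\mathbf e=\sin2\phi,\qquad\int_\Sigma p_1^\phi\,\partial_t\mathbf e=\cos2\phi .
\end{equation}
The function $\mathcal Q(p_1^\phi)$ is a linear combination of $1$, $\cos4\phi$ and $\sin4\phi$. Since $[\mathbf e]_4\not\equiv0$, we can likewise choose $p_2=y_3(x_3)\cos4\theta+y_4(x_3)\sin4\theta$, with $y_3,y_4\in C_c^\infty(0,1)$, so that
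\begin{equation}\label{p2}
\partial_\phi\Bigl(\mathcal Q(p_1^\phi)+\int_\Sigma p_2^\phi\,\mathbf e\Bigr)=\frac{\cos4\phi}{k_0}.
\end{equation}
Let $\rho=1+p$ with $p=\eta p_1+\eta^2p_2$, and put $K(\phi,\sigma,t,\eta)=\mathcal K(\sigma,t,p^\phi)$.

Suppose that \eqref{W} has nonconstant solutions $(W,\sigma)$ along a sequence $\eta\searrow0$. We have $2<\kappa/d<1/d<6$, so by Lemma \ref{limit} they approach the circle of Lemma \ref{circle}. Choose $\phi$ to minimize $\|W^\phi-W_0\|_2$. Then $W^\phi$ is the restricted critical point for the weight $1+p^\phi$, and it is also an unrestricted critical point. Therefore, at $t=0$,
\begin{align*}
K_t&=\int_\Sigma(1+p^\phi)P(W^\phi,\sigma)=0,\\
K_\phi&=\int_\Sigma e(W^\phi)\,\partial_\theta p^\phi=-\int_\Sigma(1+p^\phi)\,\partial_\theta\bigl(e(W^\phi)\bigr)=0 .
\end{align*}
The last integral vanishes because it is the first variation in the direction $\partial_\theta W^\phi$. By \eqref{p1},
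\[
K_t=k_0(\sigma-\sigma_0)+\eta\cos2\phi+O(\eta^2+|\sigma-\sigma_0|^2).
\]
So $\sigma-\sigma_0=-\eta k_0^{-1}\cos2\phi+O(\eta^2)$. Now \eqref{p1} and \eqref{p2} give, uniformly in $\phi$,
\[
K_\phi=2\eta(\sigma-\sigma_0)\cos2\phi+\frac{\eta^2}{k_0}\cos4\phi+O(\eta^3)=-\frac{\eta^2}{k_0}+O(\eta^3).
\]
For small $\eta$ this contradicts $K_\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $c$, $d$ and $\rho$ as in Lemma \ref{weight}, with $\rho$ so close to $1$ that
\[
\lambda_2(\rho)<\kappa/d<1/d<\lambda_3(\rho).
\]
By Lemma \ref{limit}, for large $n$ problem \eqref{L} has no nonconstant solution on $\Omega_n$. The convergence of the eigenvalues gives $d^{(3)}<d<d^{(2)}$ on $\Omega_n$ for large $n$. Fix such a domain.

Now vary the parameters slightly. The proofs of Lemmas \ref{small}, \ref{apr} and \ref{lower} apply unchanged to convergent sequences of coefficients. So all solutions stay in a fixed compact subset of $C(\overline\Omega)\times(0,\infty)$, and they tend to $E$ as the perturbation tends to zero. Since $E$ is a nondegenerate zero of $\Psi_{d,0}$, the implicit function theorem shows that the constant solution remains the only one.
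\end{proof}

\end{document}
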